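# Two-sided signed Euler–Mahonian identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eu, Lin and Lo evaluated the distribution of flag descents, flag major index and color sum on G(r,1,n), twisted by a linear character, when n is even. We evaluate it for every n, jointly with the flag descents and flag major index of the inverse. The answer is a Pfaffian analogue of the Garsia–Gessel product. For the signed two-sided Eulerian polynomials it factors completely into cotangents. We also determine the extent of the cancellation, and deduce that no identity of the Eu–Lin–Lo shape exists in the two-sided setting.

## 1. Known and new results

### Notation

The group $G_{r,n}=G(r,1,n)$ consists of pairs $g=(\sigma,c)$ with $\sigma\in S_n$ and $c\in\{0,\dots,r-1\}^n$. Write $\bar a$ for the least nonnegative residue of $a$ modulo $r$. Then $g^{-1}=(\sigma^{-1},c')$, where $c'_{\sigma_i}=\overline{-c_i}$. As in [ELL], put

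$$\operatorname{Des}g=\{i<n:\ c_i<c_{i+1},\ \text{or } c_i=c_{i+1}\text{ and }\sigma_i>\sigma_{i+1}\},\qquad \operatorname{col}g=\sum_i c_i,$$

$$\operatorname{fdes}g=r|\operatorname{Des}g|+c_1,\qquad \operatorname{fmaj}g=r\sum_{i\in\operatorname{Des}g}i+\operatorname{col}g .$$

The colored descent number is $\operatorname{des}g=\lceil \operatorname{fdes}g/r\rceil$. We study

$$P_n(t,q,s,p,x)=\sum_{g\in G_{r,n}}\operatorname{sgn}(\sigma)\,t^{\operatorname{fdes}g}q^{\operatorname{fmaj}g}\,s^{\operatorname{fdes}g^{-1}}p^{\operatorname{fmaj}g^{-1}}x^{\operatorname{col}g},\qquad P_0=1.$$

The linear characters of $G_{r,n}$ are $\omega^{\operatorname{col}g}$ and $\operatorname{sgn}(\sigma)\omega^{\operatorname{col}g}$, where $\omega^r=1$. The first kind reduces to unsigned enumeration. The second is obtained from $P_n$ by replacing $x$ with $\omega x$. Finally, let

$$U_n(t,q,x)=\sum_{g\in G_{r,n}}t^{\operatorname{fdes}g}q^{\operatorname{fmaj}g}x^{\operatorname{col}g},\qquad \Delta_n(t,q)=(1-t)\prod_{i=1}^n(1-t^rq^{ri}).$$

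### Previous results

The main theorem of Eu, Lin and Lo [ELL], which extends identities of Désarménien–Foata [DF] and Wachs [W], is equivalent to

$$P_{2m}(t,q,1,1,x)=\prod_{i=1}^m\bigl(1-t^rq^{r(2i-1)}\bigr)\,U_m(t,q^2,x^2).\tag{1}$$

They left the general case of odd rank open.

Han [H] settled odd rank for $r=1$, and more generally replaced the sign by $\zeta^{\operatorname{inv}\sigma}$ for any root of unity $\zeta$. Zeng [Z] extended Han's factorization to colored permutations. He takes descents in a different order, and notes that his formula does not cover the flag descents of [ELL]. He also gives fixed-point insertion formulas, some involving inverse statistics. The factorizations in [ELL, H, Z] are all one-sided: they record descents of $g$ only.

Two-sided distributions are known *without* the sign. See Carlitz–Roselle–Scoville [CRS] and Garsia–Gessel [GG] for $S_n$, Foata–Han [FH] for type B, and Biagioli–Caselli [BC] for colored permutations. To my knowledge, the joint distribution of sign, descents and inverse descents has not been evaluated before, even for $S_n$.

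### New results

For $k,l\ge0$, define a set of *cells* and their weights by

$$X_{k,l}=\{(a,b):0\le a\le k,\ 0\le b\le l,\ r\mid a+b\},\qquad w_{(a,b)}=z\,q^ap^bx^{\bar a}.$$

The *row order* sorts cells by $a$ and then by $b$. The *column order* sorts them by $b$ and then by $a$. Adjoin an element $*$ of weight $1$ that comes first in both orders.

The *sign matrix* of a total order has $(u,v)$ entry $1$, $0$ or $-1$ according as $u$ precedes, equals or follows $v$. Let $A$ and $B$ be the sign matrices of the row and column orders on $X_{k,l}\cup\{*\}$. Let $W$ be the diagonal matrix of weights.

**Theorem A.** For every $r\ge1$,

$$\sum_{n\ge0}\frac{P_n(t,q,s,p,x)\,z^n}{\Delta_n(t,q)\Delta_n(s,p)}=\sum_{k,l\ge0}t^ks^l\,\frac{\sqrt{\det(\mathrm{Id}-WAWB)}}{\prod_{u\in X_{k,l}}(1-w_u^2)} .$$

Each square root is a polynomial, taken with constant term $1$.

Since $P_n$ has degree less than $rn$ in $t$ and in $s$, it is determined by determinants of size at most $rn^2+1$.

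Forgetting the inverse statistics recovers (1) and gives the missing odd case. Put $\Lambda_k(q,x)=\sum_{a=0}^kq^ax^{\bar a}$.

**Corollary.** For $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$,

$$P_n(t,q,1,1,x)=\Delta_n(t,q)\sum_{k\ge0}t^k\,\Lambda_k(q^2,x^2)^m\,\Lambda_k(q,x)^\varepsilon.\tag{2}$$

More generally, let $\zeta$ be a primitive $d$th root of unity, and put

$$Y_n(k)=[t^k]\ \Delta_n(t,q)^{-1}\sum_{g\in G_{r,n}}\zeta^{\operatorname{inv}\sigma}t^{\operatorname{fdes}g}q^{\operatorname{fmaj}g}x^{\operatorname{col}g}.$$

Then $Y_{dm+i}(k)=\Lambda_k(q^d,x^d)^m\,Y_i(k)$. For $r=1$ this is Han's theorem.

Next we diagonalize the determinant in the Eulerian case. Define

$$E_n^{\pm}(t,s)=\sum_{g\in G_{r,n}}\operatorname{sgn}(\sigma)(\pm1)^{\operatorname{col}g}\,t^{\operatorname{des}g}s^{\operatorname{des}g^{-1}},$$

where $r$ is assumed even for $E_n^-$. This covers every real linear character involving the sign.

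**Theorem B.** Let $(k,l)\ne(0,0)$, $K=rk+1$ and $N=rkl+k+l$. Put

$$Z^+(z)=\frac{z}{(1-z^2)^N}\prod_{0<j<N/2}\Bigl(1+z^2\cot\frac{\pi j}{N}\cot\frac{\pi Kj}{N}\Bigr),$$

$$Z^-(z)=\frac{1}{N(1-z^2)^N}\prod_{\substack{0<j<N\\ j\text{ odd}}}\Bigl(1+z^2\cot\frac{\pi j}{2N}\cot\frac{\pi Kj}{2N}\Bigr).$$

Then for every $n\geq 0$,

$$[t^ks^l]\,\frac{E_n^\pm(t,s)}{(1-t)^{n+1}(1-s)^{n+1}}=(N+n)\,[z^n]Z^\pm+(n+1)\,[z^{n+1}]Z^\pm .$$

One of the two terms on the right vanishes by parity. The coefficient for $k=l=0$ is $1$. Without the character, the coefficient is $\binom{N+n}{n}$, which for $r=1$ is the formula of [CRS].

For example, when $r=1$ direct enumeration gives $E_4^+=(1-t^2s)(1-ts^2)$. At $(k,l)=(2,1)$ the left side is $\binom64\binom54-1=74$. Here $Z^+=z(1-z^4/5)/(1-z^2)^5$, and $5[z^5]Z^+=74$.

Our last theorem measures the cancellation. Write $\|P\|_1$ for the sum of the absolute values of the coefficients of $P$, and put

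$$\mu_n=\max_{I,J\subseteq[n-1]}\Bigl|\sum_{\substack{\sigma\in S_n\\ \operatorname{Des}\sigma=I,\ \operatorname{Des}\sigma^{-1}=J}}\operatorname{sgn}\sigma\Bigr|.$$

**Theorem C.** Fix $r$. There are constants $\kappa,C>0$ such that:

1. $(\kappa n\log n)^{n/2}\le\mu_n\le(Cn\log n)^{n/2}$ for all $n\ge2$.
2. $\|P_n\|_1\le(Cn\log n)^{n/2}$ for all $n\ge2$.
3. $\|P_n\|_1\ge(\kappa n\log n)^{n/2}$ for infinitely many even $n$. For $r=1$ this already holds for $E_n^+$.

Identity (1) writes $P_{2m}(t,q,1,1,x)$ as a sum over $G_{r,m}$ of polynomials of norm $e^{O(m)}$. Such a "folding" formula for the full polynomial would give $\|P_{2m}\|_1\le m!\,e^{O(m)}$. Part 3 shows that none exists.

## 2. Multisets of cells

This section is the Garsia–Gessel encoding [GG, BC], with the sign tracked.

Call $a=(a_1\ge\dots\ge a_n\ge0)$ *$g$-compatible* if $\bar a_i=c_i$ for all $i$, and $a_i=a_{i+1}$ implies $\sigma_i<\sigma_{i+1}$. Set $a_{n+1}=c_{n+1}=0$. Compatibility says exactly that

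$$a_i-a_{i+1}\in d_i+r\mathbb Z_{\ge0}\quad(1\le i\le n),\qquad\text{where } d_i=c_i-c_{i+1}+r\cdot\mathbf 1_{i\in\operatorname{Des}g}.$$

Since $\sum d_i=\operatorname{fdes}g$ and $\sum id_i=\operatorname{fmaj}g$, summing over compatible sequences gives

$$\sum_{k\ge 0}t^k\sum_{a:\,a_1\le k}q^{a_1+\dots+a_n}=\frac{t^{\operatorname{fdes}g}q^{\operatorname{fmaj}g}}{\Delta_n(t,q)},\qquad \sum_{k\ge0}t^k\,\#\{a:a_1\le rk\}=\frac{t^{\operatorname{des}g}}{(1-t)^{n+1}}.\tag{3}$$

Two cells $(a,b)$ and $(a',b')$ *cross* if $(a-a')(b-b')<0$. Equivalently, the row and column orders disagree on them. For a multiset $M$ of cells, let $\operatorname{cr}M$ count crossing pairs with multiplicity.

**Lemma 1.** Consider triples $(g,a,b)$ in which $a$ is $g$-compatible, $b$ is $g^{-1}$-compatible, $a_1\le k$ and $b_1\le l$. The map $(g,a,b)\mapsto M=\{(a_i,b_{\sigma_i})\}_{i=1}^n$ is a bijection onto the $n$-element multisets on $X_{k,l}$. Moreover $\operatorname{inv}\sigma=\operatorname{cr}M$.

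*Proof.* Put $\beta_i=b_{\sigma_i}$. Compatibility of $b$ says that $\beta_i\equiv-c_i\pmod r$ and that

$$\sigma_i<\sigma_j\iff\beta_i\ge\beta_j\qquad(i<j).$$

Given this, compatibility of $a$ says that $c_i=\bar a_i$ and that the cells $(a_i,\beta_i)$ are listed in weakly decreasing row order. Each multiset has exactly one such listing, and the listing determines $a$, $c$, $\sigma$ and $b$.

A pair $i<j$ is an inversion exactly when $\beta_i<\beta_j$. This forces $a_i>a_j$, so the inversions are the crossings. ∎

For arbitrary cell weights, write $w^M=\prod_{u\in M}w_u$ and define

$$F_{k,l}=\sum_{M}(-1)^{\operatorname{cr}M}w^M,\qquad R_{k,l}=\sum_{S\subseteq X_{k,l}}(-1)^{\operatorname{cr}S}w^S,$$

where $M$ runs over multisets and $S$ over sets. The parity of $\operatorname{cr}M$ depends only on the set of cells of odd multiplicity. Hence

$$F_{k,l}=\frac{R_{k,l}}{\prod_{u\in X_{k,l}}(1-w_u^2)}.\tag{4}$$

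## 3. Proof of Theorem A

We use a standard Pfaffian summation formula (compare [IW]).

**Lemma 2.** Let $A,B$ be any skew-symmetric matrices indexed by a finite ordered set, and let $W=\operatorname{diag}(w_u)$. Write $A_S,B_S$ for principal submatrices. Then

$$\Bigl(\sum_{|S|\text{ even}}\operatorname{Pf}(A_S)\operatorname{Pf}(B_S)\,w^S\Bigr)^2=\det(\mathrm{Id}-WAWB).$$

*Proof.* Replacing $A$ by $WAW$, we may assume $W=\mathrm{Id}$. The skew-symmetric matrix

$$\begin{pmatrix}A&\mathrm{Id}\\-\mathrm{Id}&-B\end{pmatrix}$$

has determinant $\det(\mathrm{Id}-AB)$. Expand its Pfaffian with the two copies of the index set interleaved as $1,1',2,2',\dots$.

A contributing matching consists of the pairs $uu'$ for $u$ outside some even set $S$, a matching of $S$, and a matching of $S'$. Deleting the adjacent pairs $uu'$ does not change the sign. Separating $S$ from $S'$ contributes $(-1)^{\binom{|S|}2}=(-1)^{|S|/2}$, which cancels the sign in $\operatorname{Pf}(-B_S)$. So the Pfaffian equals $\sum_S\operatorname{Pf}(A_S)\operatorname{Pf}(B_S)$. ∎

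Now let $A,B$ be the two sign matrices, with indices listed in row order. A skew-symmetric matrix of even size with all entries above the diagonal equal to $1$ has Pfaffian $1$. Therefore, for even $S$,

$$\operatorname{Pf}(A_S)=1,\qquad\operatorname{Pf}(B_S)=(-1)^{\operatorname{cr}S}.\tag{5}$$

Deleting $*$ is a bijection from even subsets of $X_{k,l}\cup\{*\}$ to all subsets of $X_{k,l}$. It preserves weights and crossings. Thus $R_{k,l}^2=\det(\mathrm{Id}-WAWB)$.

By (3) and Lemma 1, the left side of Theorem A is $\sum_{k,l}t^ks^lF_{k,l}$. Equation (4) finishes the proof. ∎

## 4. An operator form, and proof of the Corollary

Recording crossings by skew-commuting variables is an idea from quantum and odd symmetric functions [TU, EK].

Take generators $\gamma_0,\dots,\gamma_k$ with $\gamma_{a'}\gamma_a=\zeta\gamma_a\gamma_{a'}$ for $a'>a$. The ordered monomials $\gamma_0^{m_0}\cdots\gamma_k^{m_k}$ form a basis. Let $\langle\cdot\rangle$ be the linear functional sending each of them to $1$. Multiplying in increasing column order and sorting each word gives

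$$\prod_{(a,b)\in X_{k,l}}\bigl(1-w_{(a,b)}\gamma_a\bigr)^{-1}=\sum_M\zeta^{\operatorname{cr}M}w^M\gamma^M,\tag{6}$$

where $\gamma^M$ is the ordered monomial with one factor $\gamma_a$ for each $(a,b)\in M$. For $\zeta=-1$, applying $\langle\cdot\rangle$ gives $F_{k,l}$.

Set $p=1$ and $l=rh-1$. The product in (6) is then $T^h$, where $T$ is the product over the first $r$ columns. Each $a$ occurs exactly once in these columns, so

$$T=1+zV+O(z^2),\qquad V=\sum_{a=0}^kq^ax^{\bar a}\gamma_a .$$

Hence $[z^n]T^h=h^nV^n/n!+O(h^{n-1})$ as $h\to\infty$. For each $g$, the number of $g^{-1}$-compatible sequences with $b_1\le rh-1$ is $h^n/n!+O(h^{n-1})$. Comparing leading terms by means of Lemma 1 and (3), we get

$$Y_n(k)=\langle V^n\rangle .$$

If $\zeta$ has order $d$, the $q$-binomial theorem gives $V^d=\sum_aq^{da}x^{d\bar a}\gamma_a^d$. Each $\gamma_a^d$ is central, and multiplication by it preserves $\langle\cdot\rangle$. So $Y_{n+d}(k)=\Lambda_k(q^d,x^d)Y_n(k)$, which is the general assertion.

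Since $Y_0(k)=1$ and $Y_1(k)=\Lambda_k(q,x)$, the case $d=2$ is (2). The case $d=1$ gives $U_m(t,q,x)=\Delta_m(t,q)\sum_kt^k\Lambda_k(q,x)^m$. Together these give (1), because $\Delta_{2m}(t,q)/\Delta_m(t,q^2)$ is the product appearing there. ∎

## 5. Proof of Theorem B

By (3) and Lemma 1, the required coefficient is $[z^n]F_{rk,rl}$ at $q=p=1$ and $x=\pm1$. It therefore suffices to prove

$$F_{rk,rl}=NZ^\pm+(1+z)\,\frac{d}{dz}Z^\pm.\tag{7}$$

We use two classical devices. Transposing a rectangular array is a modular multiplication, as in the theory of perfect shuffles. The sawtooth function has cotangents as its Fourier coefficients, as in the theory of Dedekind sums.

**Step 1: coordinates.** Put $L=rl+1$, so that $KL=rN+1$ and $\gcd(K,N)=1$. Since $K\equiv L\equiv1\pmod r$, the ranks of a cell $(a,b)\in X_{rk,rl}$ in the row and column orders are

$$u=\frac{aL+b}{r},\qquad u'=\frac{bK+a}{r}.$$

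Both run through $0,\dots,N$. Identify the cell with $u$, and write $a_u=a$. Then

$$Ku=a_uN+u'.\tag{8}$$

The weight of $u$ is $(\pm1)^{a_u}z$. The cells $0$ and $N$ have weight $z$ and cross nothing.

Let $\Phi^+(z)$ be the sum of $(-1)^{\operatorname{cr}S}w^S$ over subsets $S\subseteq\{0,\dots,N-1\}$ of odd size, with $x=1$. Let $\Phi^-(z)$ be the sum over subsets of even size, with $x=-1$. In the second case $r$ is even, so $K$ is odd.

**Step 2: cyclic symmetry.** We claim that the terms of $\Phi^\pm$ are invariant under translation of $S$ modulo $N$.

By (8), a translation rotates each of the two orders on $S$ cyclically. A rotation of an odd number of objects is an even permutation. This proves the claim for $\Phi^+$.

For $\Phi^-$, put $\psi(d)=\operatorname{sgn}\sin(\pi d/N)$. For $0\le u,v<N$, equation (8) gives

$$A_{uv}=\psi(v-u),\qquad(-1)^{a_u+a_v}B_{uv}=\psi(K(v-u)).\tag{9}$$

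For even $|S|$ it follows that

$$(-1)^{\operatorname{cr}S}w^S=z^{|S|}\prod_{\{u,v\}\subseteq S}\psi(v-u)\psi(K(v-u)).$$

The function $\psi(d)\psi(Kd)$ is even, and it has period $N$ because $K$ is odd. This proves the claim for $\Phi^-$.

Write $\Phi=\Phi^\pm$. By the symmetry, the sets containing $0$ contribute $z\Phi'/N$ to $\Phi$. So the subsets of $\{1,\dots,N-1\}$ of the parity counted by $\Phi$ have total $\Phi-z\Phi'/N$. Those of the other parity have total $\Phi'/N$. Restoring the cells $0$ and $N$ and using (4), we obtain

$$F_{rk,rl}=\frac{(1+z)^2\bigl(\Phi+(1-z)\Phi'/N\bigr)}{(1-z^2)^{N+1}}=\Bigl(N+(1+z)\frac d{dz}\Bigr)\frac{\Phi}{N(1-z^2)^N}.$$

It remains to show that $\Phi^\pm=N(1-z^2)^NZ^\pm$.

**Step 3: evaluation of $\Phi^-$.** Index matrices by $0,\dots,N-1$, and put $\widehat B_{uv}=\psi(K(v-u))$. By Lemma 2, (5) and (9),

$$(\Phi^-)^2=\det(\mathrm{Id}-z^2A\widehat B).$$

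Let $\eta=e^{\pi ij/N}$ with $j$ odd and $0<j<2N$. The function $\psi(d)\eta^d$ has period $N$, and

$$\sum_{d\bmod N}\psi(d)\eta^d=\sum_{d=1}^{N-1}\eta^d=\frac{1+\eta}{1-\eta}=i\cot\frac{\pi j}{2N}.\tag{10}$$

Since $\gcd(K,2N)=1$, the $N$ vectors $(\eta^{Kv})_v$ form a basis. On such a vector, $\widehat B$ has eigenvalue $i\cot\frac{\pi j}{2N}$ and $A$ has eigenvalue $i\cot\frac{\pi Kj}{2N}$.

The factors of the determinant indexed by $j$ and $2N-j$ agree. The factor $j=N$, if present, equals $1$. Taking the square root with constant term $1$ gives the required formula.

**Step 4: evaluation of $\Phi^+$.** Adjoin $*$ to $\{0,\dots,N-1\}$, now with an indeterminate weight $y$. In $A$, add $2u/N$ times row and column $*$ to row and column $u$, for each $u$. Do the same in $B$ with multiplier $2u'/N$. Call the results $\widetilde A$ and $\widetilde B$.

These operations preserve every principal Pfaffian that contains $*$. So, by Lemma 2 and (5),

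$$\Phi^+=[y]\sqrt{\det(\mathrm{Id}-W\widetilde AW\widetilde B)}.$$

Row and column $*$ are unchanged. The other entries are

$$\widetilde A_{uv}=\phi(v-u),\qquad\widetilde B_{uv}=\phi(K(v-u)),$$

where $\phi$ has period $N$, $\phi(0)=0$, and $\phi(d)=1-2d/N$ for $0<d<N$.

Let $\mathbf e_*$ be the basis vector of $*$, and let $\mathbf 1$ be the sum of the other basis vectors. Both matrices send $\mathbf e_*$ to $-\mathbf 1$ and $\mathbf 1$ to $N\mathbf e_*$. This plane contributes $(1+Nyz)^2$ to the determinant.

For $\eta=e^{2\pi ij/N}$ with $0<j<N$,

$$\sum_{d\bmod N}\phi(d)\eta^d=-1-\frac2{\eta-1}=i\cot\frac{\pi j}N .$$

Hence the vector $(\eta^{Kv})_v$, with $*$-coordinate zero, is a common eigenvector of $\widetilde A$, $\widetilde B$ and $W$. It contributes $1+z^2\cot\frac{\pi j}N\cot\frac{\pi Kj}N$.

The factors $j$ and $N-j$ agree, and the factor $j=N/2$, if present, equals $1$. Therefore

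$$\Phi^+=Nz\prod_{0<j<N/2}\Bigl(1+z^2\cot\frac{\pi j}N\cot\frac{\pi Kj}N\Bigr).$$

This proves (7). ∎

## 6. Proof of Theorem C

Take $r=1$ and $\zeta=-1$, and use the grid $X_{K-1,K-1}$ with $K\ge2$. We may impose $\gamma_a^2=1$ without affecting $\langle\cdot\rangle$. This gives the complex Clifford algebra on $K$ generators.

Let the algebra act on itself by left multiplication, with the $2^K$ ordered squarefree monomials orthonormal. Write $\|\cdot\|$ for the operator norm. Each $\gamma_a$ is self-adjoint and unitary. By Cauchy–Schwarz, $|\langle\Theta\rangle|\le2^{K/2}\|\Theta\|$ for every element $\Theta$.

**Lemma 3.** If all cell weights are complex numbers of modulus at most $\rho\le\frac12$, then

$$|F_{K-1,K-1}|\le\exp\bigl(K+8\rho^2K^2\log K\bigr).$$

*Proof.* As in (6), $R_{K-1,K-1}=\langle T_0\cdots T_{K-1}\rangle$, where $T_b=\prod_a(1+w_{(a,b)}\gamma_a)$.

Fix $b$. Put $v_a=w_{(a,b)}\gamma_a$ and $V_J=\sum_{a\in J}v_a$. Since $V_JV_J^*+V_J^*V_J=2\sum_{a\in J}|w_{(a,b)}|^2$, we have $\|V_J\|\le\rho\sqrt{2|J|}$.

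Identify the exterior algebra with the Clifford algebra as a vector space, by antisymmetrization. A wedge of vectors is then an average of signed products, so its norm is at most the product of their norms.

Let $\Omega=\sum_{a<a'}v_a\wedge v_{a'}$. The first identity in (5) shows that the even part of $T_b$ is the exterior exponential $\exp_\wedge\Omega$. The odd part is $(\sum_av_a)\wedge\exp_\wedge\Omega$, because an alternating sum of an odd number of ones equals $1$.

Now bisect the index interval repeatedly, as in the proof of the Rademacher–Menshov inequality. This writes $\Omega=\sum V_J\wedge V_{J'}$ over pairs of sibling intervals, with

$$\sum\|V_J\|\,\|V_{J'}\|\le\rho^2\sum(|J|+|J'|)\le\rho^2K\lceil\log_2K\rceil .$$

Expanding the exponential gives

$$\|T_b\|\le(1+\rho\sqrt{2K})\exp(\rho^2K\lceil\log_2K\rceil).$$

Finally, $1+\rho\sqrt{2K}\le e^{1/2+\rho^2K}$ and $|1-w_u^2|^{-1}\le e^{2\rho^2}$. By (4),

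$$|F_{K-1,K-1}|\le(2e)^{K/2}\exp\bigl(\rho^2K^2(3+\lceil\log_2K\rceil)\bigr),$$

which implies the stated bound. ∎

### Part 1

Let $D(I,J)$ be the sum of $\operatorname{sgn}\sigma$ over $\sigma\in S_n$ with $\operatorname{Des}\sigma\subseteq I$ and $\operatorname{Des}\sigma^{-1}\subseteq J$. By inclusion–exclusion, $\mu_n$ and $\max|D(I,J)|$ differ by a factor of at most $4^n$.

Take $K=n$ and weights $w_{(a,b)}=x_ay_b$. By Lemma 1, for weakly decreasing sequences $a$ and $b$ of length $n$, the coefficient of $\prod_ix_{a_i}y_{b_i}$ in $F_{n-1,n-1}$ is $D(I,J)$. Here $I$ and $J$ are the sets of strict drops of $a$ and $b$, and every pair $(I,J)$ occurs.

*Upper bound.* Apply Cauchy's estimate and Lemma 3 with $|x_a|=1$ and $|y_b|=\rho=(4n\log n)^{-1/2}$. This gives

$$|D(I,J)|\le e^{3n}(4n\log n)^{n/2}.$$

*Lower bound.* Set all $x_a=1$. The coefficients of $y$ and $y^2$ in $\prod_a(1-y\gamma_a)^{-1}$ are

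$$H_1=\sum_a\gamma_a,\qquad H_2=n+\sum_{a<a'}\gamma_a\gamma_{a'}.$$

Write $n=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. By (6), $H_1^\varepsilon H_2^m$ is a sum of $\binom{2n-1}n\le4^n$ unitary monomials with coefficients of the form $D(I,J)$. Since $H_1/\sqrt n$ is unitary,

$$\max|D(I,J)|\ge4^{-n}\|H_2^m\|.$$

By (10), the $n\times n$ sign matrix has eigenvalues $i\cot\frac{\pi j}{2n}$ for odd $j$ with $0<j<2n$. A real orthogonal change of generators therefore gives

$$H_2=n+\sum_{\substack{0<j<n\\ j\text{ odd}}}\cot\frac{\pi j}{2n}\ \gamma'_{j-1}\gamma'_j .$$

The products $\gamma'_{j-1}\gamma'_j$ commute and square to $-1$. Conjugation by $\gamma'_j$ negates one of them and fixes the others. So they have a common eigenvector on which all of them act as $i$.

Since $\cot\theta\ge\pi/(4\theta)$ for $0<\theta\le\pi/4$, the operator $H_2$ has an eigenvalue of modulus at least

$$\sum_{j\le n/2,\ j\text{ odd}}\frac n{2j}\ \ge\ \kappa_0\,n\log n$$

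for an absolute constant $\kappa_0>0$. Thus $\|H_2^m\|\ge(\kappa_0n\log n)^m$. This proves the lower bound after adjusting the constant.

### Part 2

Fix the color vectors of $g$ and $g^{-1}$, in at most $r^{2n}$ ways. Then $g$ amounts to one ordinary permutation for each color, of sizes $n_0,\dots,n_{r-1}$ with sum $n$.

The sign of $\sigma$ is a fixed sign times the product of the signs of these permutations. All five statistics are determined by their descent sets and inverse descent sets. Hence

$$\|P_n\|_1\le r^{2n}4^n\max\prod_i\mu_{n_i},$$

with $\mu_0=\mu_1=1$. Part 1 gives the result.

### Part 3

Setting $x=0$ and $q=p=1$ does not increase $\|P_n\|_1$. So it suffices to treat $E_n^+$ for $r=1$.

Take $k=l=K-1$, so that $N=K^2-1$, and write $F_{K-1,K-1}=\sum_n Q_nz^n$ at $q=p=1$. By (3) and Lemma 1,

$$|Q_n|\le\binom{n+K-1}{n}^2\|E_n^+\|_1\le4^{n+K}\|E_n^+\|_1.\tag{11}$$

Since $Z^+$ is odd, (7) shows that $(Z^+)'=\sum_{n\text{ even}}Q_nz^n$.

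Put $\tau_j=\cot\frac{\pi j}N\cot\frac{\pi Kj}N$. The function $Z^+(z)/z$ is holomorphic in the unit disc and equals $1$ at $0$. For $\rho<1$, Jensen's formula gives

$$\sum_{n\text{ even}}|Q_n|\rho^n\ \ge\ \max_{|z|=\rho}\Bigl|\frac{Z^+(z)}z\Bigr|\ \ge\prod_{0<j<N/2}\max(1,\rho^2|\tau_j|).\tag{12}$$

For integers $1\le\alpha,\beta\le K/8$, take $j=\alpha K+\beta$. These indices are distinct, and $Kj\equiv\beta K+\alpha\pmod N$. Moreover

$$\frac jN\le\frac{2\alpha}K\le\frac14,\qquad\frac{\beta K+\alpha}N\le\frac{2\beta}K\le\frac14 .$$

Hence $\tau_j\ge K^2/(64\alpha\beta)$.

Choose $\rho^2=\lambda/(K\log K)$ with $\lambda=192e$, and let $K$ be large. Then $\rho^2\tau_j\ge e$ whenever $\alpha\beta\le3K/\log K$. The number of positive integer pairs with $\alpha\beta\le y$ is asymptotic to $y\log y$, so there are at least $2K$ such pairs. By (12),

$$\sum_{n\text{ even}}|Q_n|\rho^n\ge e^{2K}\qquad\text{for all large }K.\tag{13}$$

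Lemma 3 on the circle $|z|=2\rho$ gives $|Q_n|\rho^n\le2^{-n}e^{(1+32\lambda)K}$. So there is a constant $C_1$ such that the terms with $n>C_1K$ contribute at most $1$ to (13).

Suppose that $\|E_n^+\|_1^{2/n}=o(n\log n)$ along even $n$. Then there is a constant $C_2$ such that, for all large $K$ and all even $n\le C_1K$,

$$\|E_n^+\|_1\le C_2\Bigl(\frac{K\log K}{64\lambda}\Bigr)^{n/2}=C_2(8\rho)^{-n}.$$

By (11), these terms contribute at most $2C_24^K$ to (13). Thus $e^{2K}\le1+2C_24^K$ for all large $K$, which is false because $e^2>4$.

Therefore $\|E_n^+\|_1^{2/n}/(n\log n)$ has a positive upper limit along even $n$. This proves Part 3. ∎
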